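\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ps}{\mathbb P}
\newcommand{\Dsys}{|\mathfrak D|}
\newcommand{\Ost}{\widetilde{\mathrm O}{}^{+}}
\newcommand{\cc}{$\mathrm{CC}_3$}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\title[Integral monodromy of surfaces with $p_g=q=1$ and $K^2=3$]{The integral monodromy group of a family of surfaces of general type with $p_g=q=1$ and $K^2=3$}
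\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral monodromy group of the Catanese--Ciliberto surfaces with $p_g=q=1$, $K^2=3$ and Albanese fibers of genus three. Lyons showed that this group is Zariski-dense in an orthogonal group of signature $(2,7)$. We prove that it is the full orientation-preserving stable orthogonal group of the vanishing lattice, even when the Albanese curve is fixed arbitrarily, and that the monodromy of every finite \'etale cover is arithmetic. We apply this to diffeomorphisms and to Galois representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Varieties are complex unless a field of definition is named.

There are three increasingly precise questions about the monodromy group of a family of surfaces: what its Zariski closure is, whether it is arithmetic, and which group it is. The last has been answered for complete intersections by Ebeling and Beauville \cite{Eb,Be} and for elliptic surfaces by L\"onne \cite{Lo}. Here we answer it for a family of irregular surfaces of general type.

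Following Lyons \cite{Ly}, a \emph{\cc\ surface} is a minimal surface with $p_g=q=1$, $K^2=3$ and Albanese fibers $F$ of genus three, and it is \emph{admissible} if $K$ is ample. By Catanese and Ciliberto \cite{CC}, the admissible \cc\ surfaces with Albanese curve $E$ are the smooth members of a linear system $\Dsys\simeq\ps^4$ on the symmetric cube $E^{(3)}$. Write $\Dsys^{\rm sm}$ for the set of these members. For $X\in\Dsys^{\rm sm}$, the lattice
\[
V=\langle K,F\rangle^\perp\subset H^2(X,\Z)
\]
is even of signature $(2,7)$.

Lyons \cite[Theorem A]{Ly} proved that the five-dimensional family obtained by varying both $E$ and $X$ has Zariski-dense monodromy in $\Or(V_\Q)$. His proof rests on a computer calculation for one curve $E$, and he deduced the Tate conjecture for these surfaces in characteristic zero. Later work on the Tate conjecture for $p_g=1$ \cite{Mo,HYZ,GY} replaces big monodromy by hypotheses on the period map, and does not determine the group. As far as we know, it has remained open whether the group is arithmetic. The period domain has dimension $7$, so finite index cannot be deduced from dominance of the period map.

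Let $\Ost(V)$ be the group of isometries of $V$ that act trivially on $V^\vee/V$ and preserve the orientation of positive definite planes in $V_\R$. It has index $4$ in $\Or(V)$.

\begin{thmA}
For every elliptic curve $E$ and every $X\in\Dsys^{\rm sm}$, the image of
\[
\pi_1(\Dsys^{\rm sm},X)\to\Or(V)
\]
is exactly $\Ost(V)$, and every vector of square $-2$ in $V$ is a vanishing cycle. The five-dimensional family has the same monodromy group on $V$.
\end{thmA}

The inclusion $X\subset E^{(3)}$ identifies the two fundamental groups with $\Z^2$. Hence a finite \'etale cover of $X$ extends to the whole family over $\Dsys^{\rm sm}$. A connected cover of degree $n$ has $p_g=n$, and our second theorem treats all of these.

\begin{thmB}
Let $X'\to X$ be any connected finite \'etale cover, with group $\Pi$. Then the image of $\pi_1(\Dsys^{\rm sm},X)$ has finite index in the centralizer of $\Pi$ in $\Or(H^2(X',\Z))$.
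\end{thmB}

We do not determine this index when $\Pi\ne1$. For comparison, Looijenga \cite{Loo} proved arithmeticity for abelian covers of curves. For families of subvarieties of abelian varieties, the Zariski closure of the monodromy twisted by most characters is studied in \cite{JKLM}.

The usual route to a result like Theorem A is through an isolated singularity whose Milnor lattice contains two hyperbolic planes. The exceptional unimodal singularities used for this have Milnor number at least $10$, whereas $V$ has rank $9$. We use instead a degeneration of $X$ to the union of an abelian surface and a ruled surface, meeting in a curve of genus two. Moving the abelian surface produces Eichler transvections that preserve the set of vanishing cycles, and a lattice argument then gives Theorem A. Moving five points on the genus two curve produces a lattice in a unipotent radical. This gives Theorem B, by a strategy used by Venkataramana \cite{Ve} for the Burau representation. No computer calculation is needed.

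The first application shows that the constraints in Theorem A are already imposed by the smooth structure.

\begin{corC}
A pair $(a,g)\in\GL(H^1(X,\Z))\times\Or(H^2(X,\Z))$ is induced by an orientation-preserving diffeomorphism of $X$ if and only if, with $\epsilon=\det a$, one has $gK=\epsilon K$, $gF=\epsilon F$, and $g|_V$ multiplies the orientation of positive planes by $\epsilon$.
\end{corC}

For the second, let $X_n$ be the pullback of $X\to E$ under multiplication by $n$.

\begin{corD}
Let $E$ be defined over a finitely generated field $k_0\subset\C$, and fix a prime $\ell$ and an integer $n\geq1$. For all $X\in\Dsys^{\rm sm}(k_0)$ outside a thin set, the image of $\Gal(\bar k_0/k_0)$ acting on $V\otimes\Z_\ell\subset H^2(X_{\bar k_0},\Z_\ell(1))$ contains $\Ost(V)$, and both $X$ and $X_n$ have geometric Picard number $2$.
\end{corD}

Thus every elliptic curve over $\Q$ is the Albanese variety of a \cc\ surface over $\Q$ of geometric Picard number $2$. Examples over $\bar\Q$ were obtained in \cite{Ly}.

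Coordinates and the lattice $V$ are described in \S\ref{prelim}. In \S\ref{sing} we show that Lefschetz theory applies to $\Dsys$ for every $E$. Theorems A and B are proved in \S\ref{mon} and \S\ref{covers}, and the corollaries in \S\ref{apps}.

\medskip
\noindent\textbf{Conventions and notations.} Homology has integer coefficients unless others are shown, and $H_2(X)$ is identified with $H^2(X)$. A \emph{root} is a vector $\delta$ with $(\delta,\delta)=-2$; its reflection is $r_\delta(v)=v+(v,\delta)\delta$. A \emph{hyperbolic plane} $U$ is an even unimodular lattice of signature $(1,1)$. Indices of homogeneous coordinates are taken modulo $3$.

\section{Preliminaries}\label{prelim}

\subsection{}\label{coords}
Put $Z=E^{(3)}$. The sum map $Z\to E$ is a $\ps^2$-bundle, with fibers $G_t$. Let $D\subset Z$ be the surface of divisors containing $0$. Then $\mathfrak D=4D-G_0$, and on a smooth member the classes of $D$ and $G_0$ restrict to $K$ and $F$ \cite{CC}. Put $L=\mathcal O_Z(\mathfrak D)$. We use a symmetric variant of Ishida's equations \cite{Is} for $\Dsys$.

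A \emph{Hesse form} is a nonzero linear combination of
\[
h_1=x_0^3+x_1^3+x_2^3,\qquad h_2=x_0x_1x_2 .
\]
Let $H\simeq(\Z/3)^2$ be the projective group generated by $x_i\mapsto x_{i+1}$ and $x_i\mapsto\omega^ix_i$, where $\omega$ is a primitive cube root of unity. The following facts are classical \cite{AD}.
\begin{itemize}
\item The nine base points of the Hesse pencil form the $H$-orbit of $(0:1:-1)$. The singular members are four triangles, whose twelve singular points we call the \emph{vertices}.
\item On a smooth member, $H$ acts as the group of $3$-torsion translations. The smooth members form the universal elliptic curve of level $3$, whose monodromy group is $\Gamma(3)=\ker(\SL_2(\Z)\to\SL_2(\Z/3))$.
\item The normalizer of $H$, called the Hessian group, preserves the pencil, is transitive on the vertices, and acts on $H$ through all of $\SL_2(\Z/3)$.
\end{itemize}

Let these groups act contragrediently on the dual plane, with coordinates $y_i$. Realize $E$ there as a Hesse cubic $c(y)=0$ with origin $(0:1:-1)$. A point $x\in\ps^2$ is a line in the dual plane, and cuts a divisor $\sum[p_i]$ on $E$. The map $(x,y)\mapsto\sum[p_i-y]$ identifies
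\[
Z=(\ps^2\times E)/H .
\]
The preimages of $D$ and $G_0$ have the equations
\[
w:=x_0y_0+x_1y_1+x_2y_2=0\qquad\text{and}\qquad y_0y_1y_2=0 .
\]
Thus $D$ is a smooth ruled surface, $L$ is ample, and $H^0(Z,L)$ consists of the $H$-invariant forms $y\cdot Q(x)$ of bidegree $(4,1)$. Listing monomials gives the basis $wh_1$, $wh_2$, $\psi_0$, $\psi_1$, $\psi_2$, where $\psi_j=y\cdot Q_j(x)$ and
\[
Q_0=\bigl(x_i(x_{i+1}^3-x_{i+2}^3)\bigr)_i,\qquad Q_1=(x_i^4)_i,\qquad Q_2=(x_{i+1}^2x_{i+2}^2)_i .
\]
This space does not depend on $c$ and is stable under the Hessian group. The pairs $(c,\psi)$ for which $E$ and $X=\{\psi=0\}$ are smooth form a Zariski-open, hence connected, subset $\mathcal M\subset\C^2\times\C^5$.

A Hesse form $h(x)$ defines a cubic $E_h$ and a surface $A_h=(E_h\times E)/H\subset Z$, which is abelian if $E_h$ is smooth. These surfaces form a pencil whose base curve $C$ is the image of $\{(0:1:-1)\}\times E$. The curve $C$ meets each $G_t$ in nine points, and it meets $D$ transversally in three points. By Bertini's theorem, $\Theta=A_h\cap D$ is therefore smooth for general $h$. Computing on $\ps^2\times E$ gives
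\begin{equation}\label{numbers}
(\Theta^2)_{A_h}=2,\qquad(\Theta^2)_D=3,\qquad L\cdot\Theta=5,\qquad L^2\cdot A_h=8 .
\end{equation}
So a smooth $\Theta$ is a connected curve of genus two with Jacobian $A_h$. The restriction map
\begin{equation}\label{restr}
H^0(Z,L)\to H^0(A_h,L)
\end{equation}
has kernel $\C wh$. It is surjective for smooth $E_h$, since the target has dimension $8/2=4$.

\subsection{}
Let $X\in\Dsys^{\rm sm}$. By the Lefschetz hyperplane theorem, $\pi_1(X)=\pi_1(Z)\simeq\Z^2$ and $H_2(X)\to H_2(Z)$ is onto. The classes of $D$ and $G_0$ form a basis of $H^2(Z)$, so
\[
V=\ker\bigl(H_2(X)\to H_2(Z)\bigr)
\]
and $\langle K,F\rangle$ is primitive. The Euler number of $X$ is $9$, and $H_2(X)$ is torsion-free and unimodular of signature $(3,8)$.

\begin{lem}\label{lattice}
The lattice $V$ is even of signature $(2,7)$, with $V^\vee/V\simeq\Z/16$. Every root $\delta$ satisfies $(\delta,V)=\Z$. The group $\Ost(V)$ has index $4$ in $\Or(V)$ and contains the monodromy group of any smooth family of \cc\ surfaces through $X$.
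\end{lem}

\begin{proof}
The Gram matrix of $K,F$ is $\left(\begin{smallmatrix}3&4\\4&0\end{smallmatrix}\right)$, and $K$ is characteristic. This gives the first statement. A root with $(\delta,V)=2\Z$ would span an orthogonal summand, giving a direct summand $\Z/2$ of $\Z/16$.

An automorphism of the discriminant quadratic form is multiplication by some $k$ with $k^2\equiv1\pmod{32}$, so it is $\pm1$. The isometry $-1$ preserves the orientation of positive planes. The reflection in a vector of square $2$ reverses it and is trivial on $V^\vee/V$; such vectors are exhibited in Proposition \ref{T}. This gives the index.

Finally, monodromy fixes $K$ and $F$, so it is trivial on $V^\vee/V$. It also preserves the orientation given by the real and imaginary parts of a holomorphic $2$-form.
\end{proof}

\section{Singular members of $\Dsys$}\label{sing}

In this section $E$ is arbitrary. For one particular curve, the description of the discriminant below is the outcome of \cite[\S3]{Ly}, where the four base points are also found.

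\subsection{}
Let $\varphi:Z\dashrightarrow\ps^4$ be the map defined by $\Dsys$. For $z\in Z$, let $\rho(z)\le4$ be the rank of the map sending a section of $L$ to its $1$-jet at $z$. The members singular at $z$ form a projective space of dimension $4-\rho(z)$.

\begin{lem}\label{jets}
Let $z\in Z$ be the image of $(x,y)$.
\begin{enumerate}
\item[(a)] If $x$ is not a vertex, then $\varphi$ embeds $\{x\}\times E$ as a plane cubic. In this case $\rho(z)\geq2$; moreover $\rho(z)\ge3$ if $z\notin D$, and $\rho(z)=4$ if $z\in C\setminus D$.
\item[(b)] If $x$ is a vertex, then $\rho(z)=3$, except for finitely many $y$ where $\rho(z)=2$.
\item[(c)] There are four base points, and $\rho=3$ at each of them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We must show that $h_1(x)x$, $h_2(x)x$ and the $Q_j(x)$ span $\C^3$. One has
\[
\det(x,Q_1,Q_2)=\pm\prod_{i<j}(x_i^3-x_j^3).
\]
The vector $x$ always lies in the span, because $Q_0=-x$ at the base point $x=(0,1,-1)$. So we may suppose that the determinant vanishes. After applying an element of $H$, we then have $x=(s,1,1)$, where $s^3\neq1$ since $x$ is not a vertex. Here $\det(x,Q_0,Q_2)=-2(s^3-1)^2\ne0$.

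It follows that the jets along $\{x\}\times E$ have rank $2$. If $h(x)=0$, then $wh$ vanishes on this curve, and its differential at $z\notin D$ is a nonzero multiple of $dh\neq0$. On $C$ this applies to both $h_1$ and $h_2$, whose differentials are independent.

(b), (c) Using the Hessian group, which may change $c$, we can take $x=(1,0,0)$. Modulo $(x_1,x_2)^2$, the sections of $L$ span the same space as $y_0$, $y_1x_1$, $y_2x_2$. Each $y_i$ has three simple zeros on $E$, and no two of them vanish together. Hence $\rho=2$ if $y_1y_2=0$ and $\rho=3$ otherwise, and $z$ is a base point exactly when $y_0=0$. This gives $12\cdot3/9=4$ base points.
\end{proof}

\begin{prop}\label{ranks}
The set $\{\rho=2\}$ is finite, and $\{\rho\le3\}$ has dimension at most one.
\end{prop}

\begin{proof}
At a point of $D\setminus C$, one of $wh_1,wh_2$ is a local equation for $D$. Away from the base points this gives
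\begin{equation}\label{onD}
\rho=2+\operatorname{rank}d(\varphi|_D)\qquad\text{on }D\setminus C .
\end{equation}
By Lemma \ref{jets}, a curve in the closed set $\{\rho=2\}$ lies in $D$ and contains no base point. By \eqref{onD} it is contracted by $\varphi$, which contradicts the ampleness of $L$.

Let $S$ be the union of the two-dimensional components of $\{\rho\le3\}$, and suppose that $S\ne\emptyset$. Since $L$ is ample with finite base locus, $\varphi|_D$ is generically finite, so $D\not\subset S$ by \eqref{onD}. By Lemma \ref{jets}(a), $S$ meets $C$ in at most three points, so it contains no $G_t$. The maximal minors of the jet map are sections of $L^4\otimes K_Z$, which has degree $13$ on $G_t$. Hence, for general $t$, the curve $S\cap G_t$ is reduced of some degree $d$ with $1\le d\le13$, and it avoids the nine base points of the Hesse pencil.

Take $h$ general, and let $\Sigma\subset A_h$ be the locus where $H^0(A_h,L)$ fails to generate $1$-jets. Since \eqref{restr} is onto and $wh$ is a local equation for $A_h$ away from $\Theta$, the sets $\Sigma$ and $\{\rho\le3\}$ agree on $A_h\setminus\Theta$. The irreducible curve $\Theta$ either lies in $\Sigma$ or meets it in a finite set. So $\Sigma$ meets a general fiber $A_h\cap G_t\simeq E_h$ in exactly $3d$ or $3d+3$ points.

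Now let $\tau$ be the translation of $A_h$ by a point of $E_h[4]$. The class of $\tau^*L\otimes L^{-1}$ on $A_h$ is killed by $4$. It becomes trivial on $E_h\times E$, because $L$ has degree $12$ on $E_h$, so it is also killed by $3$. Hence it is trivial, and $\tau$ preserves $\Sigma$. As $E_h[4]$ acts freely on the fiber, the number of points found above is divisible by $16$. But it is a positive multiple of $3$ and is at most $42$, a contradiction.
\end{proof}

\begin{lem}\label{birational}
The map $\varphi$ is birational onto its image.
\end{lem}

\begin{proof}
The ratio $wh_1:wh_2$ separates the surfaces $A_h$, so it suffices to treat the morphism $\varphi|_{A_h}$ for general $h$. The divisor $\Theta+C$ on $A_h$ is the preimage of a hyperplane. The curve $C$ is embedded as a cubic, while the degree of $\varphi(\Theta)$ divides $5$. So a general point of $C$ is the only point of $A_h$ in its fiber. Since $\varphi$ is an immersion there by Lemma \ref{jets}(a), the degree of $\varphi|_{A_h}$ is one.
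\end{proof}

\subsection{}
Call a pencil in $\Dsys$ a \emph{Lefschetz pencil} if its base curve is smooth and each singular member has exactly one singular point, an ordinary double point. Let $R\subset\Dsys$ be the set of singular members.

\begin{thm}\label{lefschetz}
Let $X\in\Dsys^{\rm sm}$. A general pencil through $X$ is a Lefschetz pencil, and its vanishing cycles generate $V$ over $\Z$. The set $R$ has exactly one component of dimension three.
\end{thm}

\begin{proof}
Consider the variety of pairs $(z,X_0)$ with $X_0\in\Dsys$ singular at $z$. Its part $I$ over $\{\rho=4\}$ is smooth and irreducible of dimension three. The rest has dimension at most two by Proposition \ref{ranks}. So the only possible divisorial component of $R$ is the closure $\hat R$ of the image of $I$.

By Lemma \ref{birational}, $I$ is birational to the conormal variety of the image of $\varphi$, and $\hat R$ is the dual variety. If $\hat R$ is a hypersurface, then $I\to\hat R$ is birational by biduality. The kernel of its differential at $(z,X_0)$ is the kernel of the Hessian of $X_0$ at $z$. Hence a general member of $\hat R$ then has a single singular point, which is an ordinary double point.

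The base curve $B$ of a general pencil through $X$ is smooth away from the base points of $\Dsys$ by Bertini's theorem, and at those points by Lemma \ref{jets}(c). So the pencil is Lefschetz, whether or not $\hat R$ is a hypersurface.

Let $Y_+$ be the total space of the pencil over a disk containing $X$ and all the singular members. The argument of \cite[\S\S3, 5]{La} gives an exact sequence
\[
H_3(Y_+,X)\to H_3(Z,X)\to H_1(X,B),
\]
in which the first group is generated by thimbles. The last group vanishes because $B$ is ample on $X$, and $H_3(Z,X)$ maps onto $V$. So the vanishing cycles generate $V$. In particular there are singular members in the pencil, and $\hat R$ is a hypersurface.
\end{proof}

Let $\Gamma\subset\Or(V)$ be the image of $\pi_1(\Dsys^{\rm sm},X)$. Let $\Delta\subset V$ be the set of vanishing cycles, with both signs, along all paths to general points of $\hat R$.

\begin{cor}\label{Delta}
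The set $\Delta$ is a single $\Gamma$-orbit of roots which generates $V$, and $\Gamma$ is generated by the $r_\delta$ with $\delta\in\Delta$. Moreover, $\Delta$ is preserved by parallel transport in $\mathcal M$ and by the isomorphisms coming from the Hessian group.
\end{cor}

\begin{proof}
Components of $R$ of codimension at least two do not affect $\pi_1$. Near a singular member of a Lefschetz pencil, $R$ is a smooth hypersurface, whose tangent hyperplane consists of the members through the double point. The pencil is therefore transverse to it. By Zariski's theorem the meridians of any Lefschetz pencil generate $\pi_1(\Dsys^{\rm sm})$, and they are conjugate because $\hat R$ is irreducible \cite[\S7]{La}. The first assertions now follow from the Picard--Lefschetz formula and $r_\delta(\delta)=-\delta$.

In particular, the vanishing cycles of any one Lefschetz pencil determine $\Gamma$ and $\Delta$. Such a pencil remains Lefschetz under a small change of $(c,\psi)$, and its vanishing cycles move by parallel transport. So $\Delta$ is locally constant on $\mathcal M$. Finally, the Hessian group acts by isomorphisms of triples $(Z,\Dsys,X)$.
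\end{proof}

\section{Integral monodromy}\label{mon}

\subsection{}\label{degen}
Let $\mathcal B\subset\C^2\times\C^2\times\C^5$ be the Zariski-open set of triples $b=(c,h,\psi)$ such that $E$, $E_h$ and $\Theta$ are smooth and $\psi$ has five distinct zeros on $\Theta$. Write $A=A_h$ and consider the surfaces
\[
X_{b,t}=\{wh+t\psi=0\}\subset Z .
\]
Blow up the ideal $(w,t)$ in the total space over a small $t$-disk. The two charts are
\[
w=ts,\ \ sh+\psi=0\qquad\text{and}\qquad t=ws',\ \ h+s'\psi=0 .
\]
They show that the new total space is smooth. Its central fiber is $A\cup D'$, with normal crossings along $\Theta$, where $D'$ is the blow-up of $D$ at the five zeros of $\psi|_\Theta$.

For small $t\neq0$, the surface $X=X_{b,t}$ is thus smooth, and it is obtained by gluing the complements of tubular neighborhoods of $\Theta$ in $A$ and $D'$ \cite{Cl}. We regard
\[
A^\circ=A\setminus\Theta\qquad\text{and}\qquad D^\circ=D'\setminus\Theta
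\]
as disjoint open subsets of $X$, separated by a circle bundle over $\Theta$. Their maps to $Z$ are homotopic to the natural ones. This construction can be made continuously along any path in $\mathcal B$, for $t$ small enough, so the maps from the homology of $A^\circ$ and $D^\circ$ to that of $X$ commute with parallel transport.

Since $H_3(A)\to H_1(\Theta)$ is an isomorphism, the Gysin sequence identifies $H_2(A^\circ)$ with $\Theta_A^\perp\subset H_2(A)$. This lattice has rank $5$ and determinant $\pm2$. It has no proper integral overlattice, so it embeds primitively in $H_2(X)$. Likewise $H_2(D^\circ)$ maps onto $\Theta_{D'}^\perp\subset H_2(D')$, which is nondegenerate of rank $6$ because $(\Theta^2)_{D'}=-2$. All these maps preserve intersection numbers, and $b_2(X)=11$. We obtain an orthogonal decomposition, compatible with parallel transport,
\begin{equation}\label{split}
H_2(X,\Q)=(\Theta_A^\perp)_\Q\oplus(\Theta_{D'}^\perp)_\Q .
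\end{equation}

\begin{lem}\label{five}
For general $\psi,\psi'$, the map $(\psi:\psi'):\Theta\to\ps^1$ has degree five and is simply branched. Consequently, loops in $\mathcal B$ with $c,h$ fixed induce all permutations of the five zeros of $\psi|_\Theta$.
\end{lem}

\begin{proof}
The sections of $L$ vanishing on $\Theta$ are spanned by $wh_1$ and $wh_2$, by \eqref{restr} and $h^0(A,\mathcal O(C))=1$. There are no base points on $\Theta$, and $5$ is prime. So $(\psi_0:\psi_1:\psi_2)$ maps $\Theta$ birationally onto a plane quintic, whose $\delta$-invariants add up to $6-2=4$.

The three points with $y=(0,1,-1)$, $x=(s,1,1)$ and $h(x)=0$ are distinct and lie on $\Theta$. Both $\psi_1$ and $\psi_2$ vanish at them, so the quintic has at least three branches at $(1:0:0)$. Multiplicity four would give $\delta\geq6$. Hence there are exactly three branches there, all smooth, and $\delta\ge3$. Elsewhere there is at most one node or ordinary cusp. Projection from a general point is therefore simply branched. Its monodromy is transitive and generated by transpositions, so it is $S_5$.
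\end{proof}

\begin{prop}\label{T}
There is a primitive sublattice $T\subset V$ with an identification
\[
T=\{m\in M_2(\Z): m_{12}\equiv m_{21}\bmod 3\},\qquad(m,m)=2\varepsilon\det m,
\]
for a fixed sign $\varepsilon$, with the following property. Let $g,g'\in\SL_2(\Z)$ with $g\equiv g'\bmod3$. Then some orientation-preserving diffeomorphism of $X$ preserves $\Delta$, acts on $T$ by $m\mapsto g\,m\,{}^tg'$, is trivial on $T^\perp\subset H_2(X)$, and acts on $H_1(X)$ by $g'$.
\end{prop}

\begin{proof}
By Corollary \ref{Delta} we may take $X=X_{b,t}$. Choose bases $\alpha_1,\alpha_2$ of $H_1(E_h)$ and $\beta_1,\beta_2$ of $H_1(E)$ such that the translations by $\alpha_i/3$ and $\beta_i/3$ come from the same element of $H$. Then $H_1(A)$ has the basis $\alpha_1,\alpha_2,\gamma_1,\gamma_2$, where $\gamma_i=(\alpha_i+\beta_i)/3$.

Let $T\subset H_2(A)=\bigwedge^2H_1(A)$ be the sublattice orthogonal to $D$ and $G_0$. It is primitive in $\Theta_A^\perp$, so it is a primitive sublattice of $V$. It consists of the integral classes of the form
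\[
\tfrac13\sum m_{ij}\,\alpha_i\wedge\beta_j=\sum m_{ij}\,\alpha_i\wedge\gamma_j-\tfrac13(m_{12}-m_{21})\,\alpha_1\wedge\alpha_2 .
\]
This gives the stated description of $T$ and its form.

Choose $\nu$ in the Hessian group that acts on $H$ as the common reduction of $g$ and $g'$. It carries the degeneration attached to $b$ isomorphically to the one attached to $\nu b$. Follow this isomorphism by parallel transport along a path from $\nu b$ to $b$ in $\mathcal B$. We get a diffeomorphism of $X$, which preserves $\Delta$ by Corollary \ref{Delta}.

The induced automorphisms of $H_1(E_h)$ and $H_1(E)$ lie in $\SL_2(\Z)$ and are congruent to $g$ modulo $3$. The forms $h$ and $c$ vary independently, each with monodromy $\Gamma(3)$, and the other conditions defining $\mathcal B$ remove only a proper closed subvariety. So we can choose the path to make these automorphisms equal to $g$ and $g'$. By Lemma \ref{five} we can also arrange that the five points are not permuted. The action on $H_2(D')$ is then trivial, and \eqref{split} finishes the proof.
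\end{proof}

We denote the resulting isometry of $V$ by $[g,g']$. Since $T$ is primitive,
\begin{equation}\label{moveT}
[g,g']v-v\in T\qquad\text{for all }v\in V .
\end{equation}

\subsection{}
For an isotropic vector $f$ of an even lattice and $m\in f^\perp$, the \emph{Eichler transvection} is
\[
t(f,m)v=v-(m,v)f+(f,v)m-\tfrac12(m,m)(f,v)f .
\]
It is additive in $m$ and depends only on $m$ modulo $f$. For an isometry $\tau$ one has $\tau t(f,m)\tau^{-1}=t(\tau f,\tau m)$. We use the following results in the form given in \cite[Lemma 3.2, Proposition 3.3(i), Theorem 1.1 and Corollary 1.2]{GHS}.

\begin{thm}[Eichler, Kneser \cite{Kn}]\label{EK}
Let $V=U\oplus M$ be an even lattice, where $U$ is a hyperbolic plane with isotropic basis $f,f'$ and $M$ contains a hyperbolic plane $U_1$.
\begin{enumerate}
\item[(a)] Every vector can be moved into $M$ by the group generated by the $t(f,m)$ and $t(f',m)$ with $m\in U_1$.
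\item[(b)] The group generated by the $t(f,m)$ and $t(f',m)$ with $m\in M$ is transitive on the roots $\delta$ with $(\delta,V)=\Z$.
\item[(c)] If the bilinear form has rank at least $6$ modulo $2$ and at least $5$ modulo $3$, then $\Ost(V)$ is generated by the reflections in roots.
\end{enumerate}
\end{thm}

We return to our lattice $V$. Let $G\subset\Or(V)$ be the stabilizer of the set $\Delta$; it contains $\Gamma$ and all the $[g,g']$. Write $e_{ij}$ for the matrix units, and put
\[
f=e_{11},\qquad f'=e_{22},\qquad U=\langle f,f'\rangle,\qquad M=U^\perp\subset V .
\]
Consider the subgroup
\[
M_0=\{m\in M: t(f,m)\in G\} .
\]

\begin{prop}\label{M0}
One has $M_0=M$, and $t(f',m)\in G$ for all $m\in M$.
\end{prop}

\begin{proof}
\emph{Step 1: first properties of $M_0$.} For $p\equiv q\bmod 3$, direct calculation gives
\[
\left[\begin{pmatrix}1&p\\0&1\end{pmatrix},\begin{pmatrix}1&q\\0&1\end{pmatrix}\right]=t\bigl(f,\varepsilon(pe_{12}+qe_{21})\bigr).
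\]
Hence $T\cap M\subset M_0$. For $g=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the element $[g,g]$ exchanges $f$ and $f'$, and it preserves $M_0$ by \eqref{moveT}. Conjugating by it shows that $t(f',m)\in G$ for all $m\in M_0$.

Suppose that $\delta\in\Delta$ is orthogonal to $f$, and let $\bar\delta\in\delta+\Z f$ be its component in $M$. Then $r_\delta t(f,m)r_\delta=t(f,m+(m,\delta)\bar\delta)$, so
\begin{equation}\label{star}
(\delta,M_0)\,\bar\delta\subset M_0 .
\end{equation}

\emph{Step 2: $M_0$ contains a hyperbolic plane.} The isotropic vector $e=3e_{12}\in M_0$ is primitive in $T$, hence in $V$, and $(e,T)=3\Z$. Since $\Delta$ generates $V$ and $3\nmid\det V$, there is $\delta\in\Delta$ with $3\nmid(\delta,e)$.

The vector $(\delta,e)e_{11}-3(\delta,f)e_{12}$ is orthogonal to $\delta$. It is a multiple of $u_1e_{11}+u_2e_{12}$ for coprime integers with $(u_1,u_2)\equiv(1,0)\bmod3$. The latter vector equals $[1,g']f$ for some $g'\in\Gamma(3)$. Replace $\delta$ by $[1,g']^{-1}\delta$. Then $(\delta,f)=0$, and still $3\nmid(\delta,e)$ by \eqref{moveT}.

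By \eqref{star}, $M_0$ contains $(\delta,e)\bar\delta$, whose product with $e$ is prime to $3$. It also contains $e_{12}+e_{21}$, whose product with $e$ is $\pm3$. So $(e,M_0)=\Z$. As $M_0$ is even, $e$ lies in a hyperbolic plane $U_1\subset M_0$.

\emph{Step 3: $M_0=M$.} Put $P=U\oplus M_0$, and let $\delta\in\Delta$ be arbitrary. By Theorem \ref{EK}(a) and Step 1, there is $\tau\in G$ with $\tau\delta\in M$ and $(\tau-1)V\subset U\oplus U_1$. In particular $\tau P=P$. By \eqref{star} we have $(\tau\delta,P)\,\tau\delta\subset P$, and therefore
\[
(\delta,P)\,\delta\subset P .
\]
It follows that $P$ is stable under every $r_\delta$, and so under $\Gamma$. Since $\Delta$ is one $\Gamma$-orbit, the ideal $(\delta,P)\subset\Z$ does not depend on $\delta$. Since $\Delta$ generates $V$, this ideal is $(V,P)$, which is $\Z$ because $U\subset P$. The displayed inclusion now gives $\Delta\subset P$, so $P=V$.
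\end{proof}

\noindent\emph{Proof of Theorem A.} By Proposition \ref{M0}, Theorem \ref{EK}(b) and Lemma \ref{lattice}, the group $G$ is transitive on the roots of $V$. It preserves $\Delta$, so $\Delta$ is the set of all roots. As $V^\vee/V\simeq\Z/16$, the form has rank $8$ modulo $2$ and rank $9$ modulo $3$. Corollary \ref{Delta} and Theorem \ref{EK}(c) give $\Gamma=\Ost(V)$. The monodromy group of the five-dimensional family contains $\Gamma$, and it is contained in $\Ost(V)$ by Lemma \ref{lattice}. \qed

\section{Monodromy of \'etale covers}\label{covers}

\subsection{}
Let $\Pi\neq1$ be a finite quotient of $\pi_1(X)$, let $X'$ be the corresponding cover, and let $\Gamma'$ be the image of $\pi_1(\Dsys^{\rm sm},X)$ in $\Or(H_2(X'))$. We keep $E$ fixed and take $X=X_{b,t}$ as in \S\ref{degen}.

Write $\Q[\Pi]=\Q\times\Lambda$, where $\Lambda=\prod_\chi\Q(\chi)$ and $\chi$ runs over the nontrivial characters up to Galois conjugacy. Viewing $\Lambda$ as a local system on $Z$, we have
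\[
H_2(X',\Q)=H_2(X,\Q)\oplus\mathcal V,\qquad\mathcal V=H_2(X,\Lambda)=\bigoplus_\chi V_\chi .
\]
The intersection form gives a nondegenerate hermitian form $\langle\ ,\ \rangle$ on the $\Lambda$-module $\mathcal V$.

A nontrivial rank one local system on an elliptic curve has no homology. By the Leray spectral sequence, $Z$, $D$ and $A$ have no homology with coefficients in $\Lambda$. The Lefschetz theorem and duality then show that $H_i(X,\Lambda)=0$ for $i\ne2$. So $\mathcal V$ is free of rank $9$, the Euler number of $X$.

\begin{lem}\label{flag}
The module $W=H_2(D^\circ,\Lambda)$ embeds in $\mathcal V$. Its radical $J$ is free of rank two, $W=J^\perp$, and $W/J=H_2(D',\Lambda)\simeq\Lambda^5$ is negative definite. In particular each $V_\chi$ has signature $(2,7)$ under every embedding of $\Q(\chi)$.
\end{lem}

\begin{proof}
The map $\pi_1(\Theta)\to\pi_1(A)\to\Pi$ is onto. So $\Theta$ has homology with coefficients in $\Lambda$ only in degree one, where it is free of rank two. The Gysin sequence for $\Theta\subset D'$ reads
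\[
0\to H_1(\Theta,\Lambda)\to W\to H_2(D',\Lambda)\to0 .
\]
The last map preserves the forms, and its target has an orthogonal basis given by the five exceptional curves. Hence $J=H_1(\Theta,\Lambda)$.

The Gysin sequence for $\Theta\subset A$ gives $H^1(A^\circ,\Lambda)=0$. By duality $H_3(X,D^\circ;\Lambda)=0$, so $W\to\mathcal V$ is injective. Finally $W\subset J^\perp$, and both have rank $7$.
\end{proof}

Choose $\psi,\psi'$ as in Lemma \ref{five}, each with five distinct zeros on $\Theta$. The line $u\mapsto(c,h,\psi+u\psi')$, $u\in\C$, lies in $\mathcal B$ except at twelve branch values. Let $\sigma_1,\dots,\sigma_{12}\in\Gamma'$ be the monodromies along a standard system of loops around these values, and let $\Gamma_0$ be the group they generate.

\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] On $W$ one has $\sigma_k(v)=v+\langle v,\delta_k\rangle\delta_k$, where the $\delta_k$ span $W$ and $\langle\delta_k,\delta_k\rangle=-2$. In particular $\Gamma_0$ is trivial on $J$.
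\item[(b)] The image of $\Gamma_0$ in $\GL(W/J)$ is finite, and it spans $M_5(\Lambda)$ over $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Over the parameter $u$, the surface $D^\circ$ has the equation
\[
sh+\psi+u\psi'=0
\]
in the total space of the line bundle $\mathcal O_Z(D)|_D$, with fiber coordinate $s$. These surfaces are the fibers of a smooth threefold $\mathcal D\to\C$. Adding $\Theta\times\C$ at $s=\infty$ gives a proper family, which is smooth along that boundary. Since the branching is simple, the only singularities of the fibers are one ordinary double point over each branch value.

Picard--Lefschetz theory gives the formula for $\sigma_k$, and it shows that the $\delta_k$ span the kernel of $W\to H_2(\mathcal D,\Lambda)$. The equation is affine-linear in $(s,u)$, so $\mathcal D$ is a bundle of affine lines over the complement in $D$ of the five points $h=\psi'=0$. Therefore $H_2(\mathcal D,\Lambda)=H_2(D,\Lambda)=0$.

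(b) Let $\Theta'\to\Theta$ be the induced $\Pi$-cover, which is connected. The exceptional curves in the $\Pi$-cover of $D'$ correspond to the points of a fiber of $\Theta'\to\ps^1$. Our loops permute them transitively, by the monodromy of this map. In particular the image of $\Gamma_0$ is finite.

Label the fiber equivariantly by $\Pi\times\{1,\dots,5\}$. For some $i\neq j$ and $g_k\in\Pi$, the $k$th loop exchanges $(g,i)$ with $(gg_k,j)$ for every $g$, and it fixes the other points. Choose four loops whose pairs $\{i,j\}$ form a tree, and adjust the labels so that their $g_k$ are trivial. These loops generate $S_5$. By transitivity the remaining $g_k$ generate $\Pi$. So the image contains $\diag(g,g^{-1},1,1,1)$ for every $g\in\Pi$, and its span contains
\[
\bigl(\diag(g,g^{-1},1,1,1)-1\bigr)\bigl(\diag(g',1,g'^{-1},1,1)-1\bigr)=(g-1)(g'-1)e_{11} .
\]
The elements $(g-1)(g'-1)$ span $\Lambda$. Multiplying by permutation matrices gives all of $M_5(\Lambda)$.
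\end{proof}

\subsection{}
Let $\mathbf G_\chi$ be $\SO(V_\chi)$ if $\chi^2=1$, and $\SU(V_\chi)$ otherwise. We view it as an algebraic group over $\Q$ acting trivially on the other summands of $H_2(X',\Q)$; integral points are taken with respect to $H_2(X')$. By Lemma \ref{flag}, $\mathbf G_\chi(\R)$ is $\SO(2,7)$ or a power of $\SU(2,7)$.

Let $\mathbf U=\prod\mathbf U_\chi$ be the unipotent radical of the stabilizer of $J$ in $\prod\mathbf G_\chi$. It consists of the isometries of $\mathcal V$ that are trivial on $J$ and on $W/J$. The map $\tau\mapsto(\tau-1)|_W$ identifies its abelianization with $\Hom_\Lambda(W/J,J)$.

\begin{prop}\label{unip}
The group $\Gamma'$ contains a subgroup of finite index in $\mathbf U(\Z)$.
\end{prop}

\begin{proof}
Let $\Gamma_1$ be the kernel of $\Gamma_0\to\GL(W/J)$. Its elements do not permute the five points, so they are trivial on $H_2(X,\Q)$ by \eqref{split}. Thus $\Gamma_1\subset\mathbf U(\Z)$.

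Consider the $\Q$-span of the image of $\Gamma_1$ in $\Hom_\Lambda(W/J,J)$. It is stable under conjugation by $\Gamma_0$, so by Lemma \ref{local} it is a right $M_5(\Lambda)$-submodule. It therefore equals $\Hom_\Lambda(W/J,J')$ for a submodule $J'\subset J$.

Now $\Gamma_0$ acts on $W/J'$ through the finite group $\Gamma_0/\Gamma_1$. Averaging gives an equivariant $\Lambda$-linear projection $W/J'\to J/J'$. It kills each $\delta_k$, because $\sigma_k\delta_k=-\delta_k$ while $\sigma_k$ is trivial on $J$. The $\delta_k$ span $W$, so $J'=J$. Hence $\Gamma_1$ has image of full rank in the abelianization of $\mathbf U$. Since $\mathbf U$ is unipotent, $\Gamma_1$ has finite index in $\mathbf U(\Z)$.
\end{proof}

The last ingredient is the main theorem of \cite{BM}, which extends work of Raghunathan, Venkataramana and Oh.

\begin{thm}[Benoist--Miquel]\label{BM}
Let $\mathcal G$ be a semisimple real algebraic group of real rank at least two, and let $\mathcal U$ be the unipotent radical of a proper parabolic subgroup. Suppose that a discrete Zariski-dense subgroup of $\mathcal G$ contains a lattice of $\mathcal U$ that meets every proper normal algebraic subgroup of $\mathcal G$ trivially. Then it is a lattice in $\mathcal G$.
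\end{thm}

\noindent\emph{Proof of Theorem B.} The group $\Gamma_\chi=\Gamma'\cap\mathbf G_\chi(\Q)$ is normal in $\Gamma'$. By Proposition \ref{unip} it contains a subgroup of finite index in $\mathbf U_\chi(\Z)$. By Deligne's theorem \cite[4.2.6]{De}, $\Gamma'$ acts semisimply on $H_2(X',\Q)$, and hence so does its normal subgroup $\Gamma_\chi$.

The Zariski closure of $\Gamma_\chi$ in $\mathbf G_\chi(\C)$ is therefore reductive, and it contains $\mathbf U_\chi$. A reductive subgroup is stable under the conjugation defining some compact form of $\mathbf G_\chi(\C)$. That conjugation carries $\mathbf U_\chi$ to an opposite unipotent radical. The two radicals generate $\mathbf G_\chi(\C)$, since they meet every simple factor nontrivially. So $\Gamma_\chi$ is Zariski-dense.

The group $\mathbf U_\chi(\Q)$ injects into each simple factor of $\mathbf G_\chi(\R)$, so Theorem \ref{BM} applies. Thus $\Gamma_\chi$ is a lattice, and it has finite index in $\mathbf G_\chi(\Z)$.

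So $\Gamma'$ contains a subgroup of finite index in $\prod\mathbf G_\chi(\Z)$, and it maps onto $\Ost(V)$ by Theorem A. It remains to observe that the centralizer of $\Pi$ in $\Or(H_2(X'))$ is commensurable with $\SO(V)\times\prod\mathbf G_\chi(\Z)$. Indeed, a lattice in the isotropic plane $\langle K,F\rangle_\Q$ has only finitely many isometries. Also, the determinant of an integral isometry of $V_\chi$ is an algebraic integer all of whose conjugates have absolute value one, so it is a root of unity. This last paragraph also covers the case $\Pi=1$. \qed

\section{Applications to diffeomorphisms and Galois representations}\label{apps}

\noindent\emph{Proof of Corollary C.} Suppose that $(a,g)$ comes from an orientation-preserving diffeomorphism. The class $F$ generates the image of $\bigwedge^2H^1(X)$ in $H^2(X)$, so $gF=\epsilon F$.

On a minimal surface of general type with $p_g>0$, the only classes with nonzero Seiberg--Witten invariant are $\pm K$. Their invariants differ by the factor $(-1)^{\chi(\mathcal O_X)}$ \cite[Theorem 7.4.1]{Mor}, which here is $-1$. Since $K\cdot F\ne0$, we get $gK=\epsilon K$. The invariants change sign with the orientation of $H^1(X,\R)\oplus H^+$, where $H^+$ is a maximal positive subspace of $H^2(X,\R)$. So the diffeomorphism multiplies this orientation by $\epsilon$. We may take $H^+$ to be the sum of $\R K$ and a positive plane in $V_\R$. The signs on $H^1(X,\R)$ and on $\R K$ are both $\epsilon$, so the sign on positive planes is $\epsilon$ as well.

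Conversely, the pairs in the statement with $\epsilon=1$ form the group $\SL_2(\Z)\times\Ost(V)$. Theorem A realizes the second factor, and Proposition \ref{T} realizes a pair with any given first entry. Complex conjugation on the surface over a real point of $\mathcal M$, transported to $X$, realizes a pair with $\epsilon=-1$. \qed

\medskip

\noindent\emph{Proof of Corollary D.} The surfaces $X$ and $X_n$ form smooth projective families over the open subset $\Dsys^{\rm sm}\subset\ps^4_{k_0}$. Its \'etale fundamental group acts on the sum of their groups $H^2(\,\cdot\,,\Z_\ell(1))$ through a compact $\ell$-adic Lie group, which contains the topological monodromy group. By Serre's form of Hilbert irreducibility \cite[\S10.6]{Se}, the Galois image at every rational point outside a thin set is this whole Lie group. Theorem A gives the first assertion.

By Theorems A and B, no subgroup of finite index in the topological monodromy group fixes a nonzero class orthogonal to $K$ and $F$, on either $X$ or $X_n$. A divisor class is fixed by an open subgroup of the Galois group. So it lies in the span of $K$ and $F$. \qed

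\end{document}
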